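\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ldiv}{\backslash}
\newcommand{\m}{^{-1}}
\newcommand{\mlt}{\operatorname{Mlt}}

\begin{document}
\title{Congruence solvability in finite Moufang loops\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'apal and Vojt\v{e}chovsk\'y proved that classical solvability and congruence solvability agree in finite Moufang loops of order coprime to three. We give a short elementary proof that needs no assumption on the order. It shows that in a finite Moufang loop both properties are equivalent to the solvability of the multiplication group.
\end{abstract}

\maketitle

\section{Introduction}\label{Sc:Intro}

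Solvability can be carried over to loops from group theory or from universal algebra. Consider a series of subloops $Q=Q_0\ge Q_1\ge\cdots\ge Q_n=1$ of a loop $Q$. If it can be chosen so that each $Q_{i+1}$ is normal in $Q_i$ with $Q_i/Q_{i+1}$ a commutative group, then $Q$ is \emph{classically solvable}. If it can be chosen so that each $Q_i$ is normal in $Q$ and each $Q_i/Q_{i+1}$ induces an abelian congruence of $Q/Q_{i+1}$, then $Q$ is \emph{congruence solvable}. In general loops the second property is strictly stronger than the first \cite{FM,svab}.

Dr\'apal and Vojt\v{e}chovsk\'y asked in \cite{dvab} whether the two properties agree in Moufang loops, and they showed that they do in the $6$-divisible case and in the odd order case. In \cite[Theorem 5.7]{dv3} they settled the finite $3$-divisible case, that is, the case of order coprime to three. Their proof, the only one known to us, rests on a characterization of abelian congruences that draws on \cite{svab} and on two theorems of Gagola. It also involves calculations with companions of pseudoautomorphisms, the theorem of Glauberman and Wright on Moufang $p$-loops, a theorem on relative multiplication groups of $p$-subloops, and triality automorphisms, which enter when the nucleus is trivial.

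\bigskip

Here we prove the equivalence for all finite Moufang loops, cf.~Theorem \ref{Th:Main}. This contains the theorem of \cite{dv3} and answers the question of \cite{dvab} in the finite case. None of the tools just listed is needed. The only facts about Moufang loops that we quote are the Moufang identities, flexibility and the inverse property.

\bigskip

The proof passes through the multiplication group $\mlt(Q)$. In Section \ref{Sc:Abelian} we note that the translations by $xy$ are fixed group words in the translations by $x$ and $y$. Commutative normal sections of $\mlt(Q)$ therefore give rise to abelian congruences, and $Q$ is congruence solvable whenever $\mlt(Q)$ is solvable, cf.~Corollary \ref{Cr:Mlt}. In Section \ref{Sc:Subnormal} we show that if $X\unlhd S\le Q$, then the relative multiplication group $\mlt_Q(X)$ is subnormal in $\mlt_Q(S)$, cf.~Proposition \ref{Pr:Subnormal}. In Section \ref{Sc:Solvability} an induction then shows that $\mlt(Q)$ is solvable when $Q$ is finite and classically solvable.

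Several ideas come from earlier work. The use of subnormality of $\mlt_Q(X)$ is taken from \cite{dv3}, whose Corollary 3.6 establishes it for $S=Q$ and $X$ $3$-divisible. The formulas \eqref{Eq:Translations} are classical. They lie behind the theory of groups with triality of Glauberman \cite{Glauberman} and Doro \cite{Doro}, which suggested both of our propositions, although we do not use it; see \cite{GZ} for a summary. Theorem \ref{Th:Relative} is due to Glauberman \cite[Theorem 3]{Glauberman} in the odd order case. We claim no priority for the general case either: as we recall, solvable Moufang loops are treated by means of triality in Hall's memoir \cite{Hall}, where it may appear in some form. Vesanen \cite{Vesanen} proved that any finite loop with a solvable multiplication group is classically solvable. The step that we have not seen elsewhere is the passage from $\mlt(Q)$ to abelian congruences in Proposition \ref{Pr:Abelian}.

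\section{Abelian congruences from the multiplication group}\label{Sc:Abelian}

Our references are \cite{Bruck} for loops and \cite{FM} for commutator theory. Loops are algebras in the signature $(\cdot,\ldiv,/,1)$, and mappings are composed from right to left. The \emph{translations} of a loop $Q$ are the permutations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$. They generate the \emph{multiplication group} $\mlt(Q)$.

Let $\delta\subseteq\theta$ be congruences of $Q$. We say that $\theta$ is \emph{abelian over} $\delta$ if
\begin{equation}\label{Eq:TC}
    t(a,\bar u)\;\delta\;t(a,\bar v)\quad\Rightarrow\quad t(b,\bar u)\;\delta\;t(b,\bar v)
\end{equation}
for every loop term $t$, all $a,b\in Q$ with $a\,\theta\,b$, and all tuples $\bar u=(u_1,\dots,u_k)$, $\bar v=(v_1,\dots,v_k)$ with $u_i\,\theta\,v_i$ for each $i$. A congruence is \emph{abelian} if it is abelian over the equality relation. Thus $\theta$ is abelian over $\delta$ exactly when $\theta/\delta$ is an abelian congruence of $Q/\delta$. Since normal subloops correspond to congruences, $Q$ is congruence solvable if and only if there is a finite chain of congruences descending from $Q\times Q$ to the equality relation, each abelian over the next.

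A \emph{Moufang loop} is a loop that satisfies the equivalent identities
\begin{equation}\label{Eq:M}\tag{M}
    xy\cdot zx = x(yz\cdot x),\qquad (xy\cdot x)z = x(y\cdot xz),\qquad z(x\cdot yx) = (zx\cdot y)x.
\end{equation}
Moufang loops are flexible and have the inverse property \cite[Chapter VII]{Bruck}. In other words,
\begin{equation}\label{Eq:Basic}
    L_xR_x=R_xL_x,\qquad L_{x\m}=L_x\m,\qquad R_{x\m}=R_x\m,
\end{equation}
where $x\m$ is the two-sided inverse of $x$. In particular, $x\ldiv y=x\m y$ and $x/y=xy\m$. We write $M_x=L_xR_x$.

\begin{lem}\label{Lm:Words}
Let $Q$ be a Moufang loop. For every loop term $t(x_1,\dots,x_k)$ there are group words $\lambda$ and $\rho$ such that for all $a_1,\dots,a_k\in Q$,
\begin{displaymath}
    L_{t(a_1,\dots,a_k)}=\lambda(L_{a_1},R_{a_1},\dots,L_{a_k},R_{a_k}),\qquad
    R_{t(a_1,\dots,a_k)}=\rho(L_{a_1},R_{a_1},\dots,L_{a_k},R_{a_k}).
\end{displaymath}
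\end{lem}
\begin{proof}
Read the identity $xy\cdot zx=M_x(yz)$ first as a function of $z$ and then as a function of $y$. This gives $L_{xy}R_x=M_xL_y$ and $R_{zx}L_x=M_xR_z$, that is,
\begin{equation}\label{Eq:Translations}
    L_{xy}=L_xR_xL_yR_x\m,\qquad R_{xy}=L_yR_yR_xL_y\m.
\end{equation}
The divisions are expressed by products and inverses, so the claim follows from \eqref{Eq:Basic} and \eqref{Eq:Translations} by induction on $t$.
\end{proof}

For $N\unlhd\mlt(Q)$, define an equivalence relation $\theta_N$ on $Q$ by
\begin{displaymath}
    x\;\theta_N\;y\quad\Leftrightarrow\quad L_xN=L_yN\ \text{ and }\ R_xN=R_yN.
\end{displaymath}
If $Q$ is Moufang, Lemma \ref{Lm:Words} shows that all term operations preserve $\theta_N$, so $\theta_N$ is a congruence.

\begin{prop}\label{Pr:Abelian}
Let $Q$ be a Moufang loop and let $K\le N$ be normal subgroups of $\mlt(Q)$ with $N/K$ commutative. Then $\theta_N$ is abelian over $\theta_K$.
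\end{prop}
\begin{proof}
We calculate in the group $\mlt(Q)/K$, in which $A=N/K$ is a commutative normal subgroup. Let $t$, $a$, $b$, $\bar u$, $\bar v$ be as in \eqref{Eq:TC} with $\theta=\theta_N$. Let $w$ be either of the two words that Lemma \ref{Lm:Words} assigns to $t$, and write $w(a,\bar u)$ for its value, modulo $K$, at the translations by $a,u_1,\dots,u_k$. The relation $t(a,\bar u)\;\theta_K\;t(a,\bar v)$ says that $w(a,\bar u)=w(a,\bar v)$ for both words $w$. It is thus enough to show that
\begin{equation}\label{Eq:Difference}
    w(a,\bar v)\,w(a,\bar u)\m = w(b,\bar v)\,w(b,\bar u)\m.
\end{equation}

Write $w(a,\bar u)=g_1\cdots g_m$, with one factor for each letter of $w$. Since $u_i\;\theta_N\;v_i$, we have $w(a,\bar v)=(c_1g_1)\cdots(c_mg_m)$ for some $c_j\in A$. Here $c_j=1$ if the $j$th letter stands for $L_a^{\pm1}$ or $R_a^{\pm1}$, and otherwise $c_j$ depends only on $\bar u$ and $\bar v$. Hence
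\begin{displaymath}
    w(a,\bar v)\,w(a,\bar u)\m=\prod_{j=1}^m (g_1\cdots g_{j-1})\,c_j\,(g_1\cdots g_{j-1})\m.
\end{displaymath}
Replacing $a$ by $b$ does not change the elements $c_j$, and it changes each $g_1\cdots g_{j-1}$ only by a factor from $A$. As $A$ is commutative and normal, every conjugate in the product stays the same. This proves \eqref{Eq:Difference}.
\end{proof}

\begin{cor}\label{Cr:Mlt}
A Moufang loop $Q$ with a solvable multiplication group is congruence solvable.
\end{cor}
\begin{proof}
Let $\mlt(Q)=N_0\ge N_1\ge\cdots\ge N_n=1$ be the derived series. Then $\theta_{N_0}=Q\times Q$, and $\theta_{N_n}$ is the equality relation because $L_x(1)=x$. By Proposition \ref{Pr:Abelian}, each $\theta_{N_i}$ is abelian over $\theta_{N_{i+1}}$.
\end{proof}

\section{A subnormal series of relative multiplication groups}\label{Sc:Subnormal}

The \emph{relative multiplication group} of a subloop $S$ of $Q$ is $\mlt_Q(S)=\langle L_s,R_s:s\in S\rangle$, the translations being taken on all of $Q$. An \emph{autotopism} of $Q$ is a triple $(\alpha,\beta,\gamma)$ of permutations of $Q$ with $\alpha(y)\beta(z)=\gamma(yz)$ for all $y,z\in Q$. Autotopisms are composed componentwise and form a group. If $Q$ is Moufang, the last two identities of \eqref{Eq:M} give $(sy\cdot s)(s\m z)=s\cdot yz$ and $(ys\m)(s\cdot zs)=yz\cdot s$. Hence
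\begin{equation}\label{Eq:Atp}
    (M_s,L_s\m,L_s)\quad\text{and}\quad(R_s\m,M_s,R_s)
\end{equation}
are autotopisms for every $s\in Q$.

\begin{lem}\label{Lm:Normalize}
Let $X$ be a subloop of a loop $Q$, and let $(\alpha,\beta,\gamma)$ be an autotopism of $Q$ with $\alpha(X)=\beta(X)=X$. Then $\gamma$ normalizes $\mlt_Q(X)$.
\end{lem}
\begin{proof}
The definition of an autotopism gives $\gamma L_x=L_{\alpha(x)}\beta$ and $\gamma R_x=R_{\beta(x)}\alpha$. With $x=1$ we get $\gamma=L_{\alpha(1)}\beta=R_{\beta(1)}\alpha$. Therefore
\begin{displaymath}
    \gamma L_x\gamma\m=L_{\alpha(x)}L_{\alpha(1)}\m\quad\text{and}\quad\gamma R_x\gamma\m=R_{\beta(x)}R_{\beta(1)}\m,
\end{displaymath}
and both lie in $\mlt_Q(X)$ when $x\in X$. The same argument applies to the inverse autotopism.
\end{proof}

\begin{prop}\label{Pr:Subnormal}
Let $Q$ be a Moufang loop and let $X\unlhd S\le Q$. Then there is a group $N$ such that
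\begin{displaymath}
    \mlt_Q(X)\unlhd N\unlhd\mlt_Q(S).
\end{displaymath}
\end{prop}
\begin{proof}
Put $G=\mlt_Q(S)$ and $H=\mlt_Q(X)$. The group $G$ permutes the cosets of $X$ in $S$. The kernel $C$ of this action satisfies $H\le C\unlhd G$, and every element of $C$ maps $X$ onto $X$.

Let $\Gamma$ be the group of all autotopisms of $Q$ whose three components lie in $G$. By \eqref{Eq:Atp}, the projection onto the third component maps $\Gamma$ onto $G$. It therefore maps the normal subgroup $\Gamma\cap(C\times C\times C)$ of $\Gamma$ onto a normal subgroup $N$ of $G$. Using \eqref{Eq:Atp} with $s\in X$, we see that $H\le N$. By Lemma \ref{Lm:Normalize}, $N$ normalizes $H$.
\end{proof}

\section{Solvability in finite Moufang loops}\label{Sc:Solvability}

Recall that the product of two solvable normal subgroups of a group is solvable.

\begin{thm}\label{Th:Relative}
Let $S$ be a classically solvable subloop of a finite Moufang loop $Q$. Then $\mlt_Q(S)$ is solvable.
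\end{thm}
\begin{proof}
We use induction on $|S|$, the case $S=1$ being trivial. Let $S=S_0>S_1>\cdots>S_n=1$ be a subnormal series whose factors are commutative groups, and let $X$ be the preimage in $S$ of a maximal subgroup of $S/S_1$. Then $X$ is a proper normal subloop of $S$, it is classically solvable, and $S/X$ is a cyclic group. Put $G=\mlt_Q(S)$ and $H=\mlt_Q(X)$. By induction, $H$ is solvable.

Proposition \ref{Pr:Subnormal} provides $N$ with $H\unlhd N\unlhd G$. Each of the finitely many conjugates of $H$ in $G$ is then a solvable normal subgroup of $N$. Their product $P$, the normal closure of $H$ in $G$, is therefore solvable.

Let $aX$ be a generator of $S/X$. Then $a$ and $X$ generate the loop $S$, so $L_a$, $R_a$ and $H$ generate the group $G$ by Lemma \ref{Lm:Words}. Since $L_a$ and $R_a$ commute, $G/P$ is commutative. Hence $G$ is solvable.
\end{proof}

\begin{thm}\label{Th:Main}
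The following conditions are equivalent for a finite Moufang loop $Q$:
\begin{enumerate}
\item[(i)] $Q$ is classically solvable,
\item[(ii)] $\mlt(Q)$ is solvable,
\item[(iii)] $Q$ is congruence solvable.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{Th:Relative} with $S=Q$ shows that (i) implies (ii), and Corollary \ref{Cr:Mlt} shows that (ii) implies (iii).

That (iii) implies (i) is the standard fact that a normal subloop $X$ inducing an abelian congruence is a commutative group. To see this, let $x,y,z\in X$ and let $t(x,y,z)$ be either $(xy)/(yx)$ or $(xy\cdot z)/(x\cdot yz)$. Then $t(1,y,z)=1=t(1,1,1)$, so $t(x,y,z)=t(x,1,1)=1$ by \eqref{Eq:TC}.
\end{proof}

Classical solvability is sometimes defined by a series of subloops that are all normal in $Q$. That condition implies (i) and follows from (iii), so Theorem \ref{Th:Main} holds with either definition. Finiteness was used only in Theorem \ref{Th:Relative}. We do not settle the question of \cite{dvab} for infinite Moufang loops.

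\end{document}
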